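\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Gradient-Stability for Symmetric Norms via Random Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kesselheim, Molinaro, and Singla showed that every monotone symmetric norm on $\R^d$ has a ``gradient-stable'' approximation with multiplicative error $O(\log d)$ and additive error $O(\log^2 d)$. All of their online and bandit algorithms for symmetric norms rest on this theorem.

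\smallskip
We give a short and elementary proof. The approximation is a sum of $O(\log d)$ terms, each the expected maximum of the noisy coordinates in a random subset. Its stability follows from one application of Harris's correlation inequality. The proof also gives smaller constants and an exact, deterministic way to compute values and gradients.
\end{abstract}

\section{Introduction}

Online algorithms often accumulate a vector of costs, such as machine loads or resources spent, and are judged by a norm of this vector. Common choices are the $\ell_p$ norms and the Top-$k$ norm, which adds up the $k$ largest coordinates. These norms are \emph{monotone} ($0\le x\le y$ implies $\|x\|\le\|y\|$) and \emph{symmetric} (reordering the coordinates does not change the value).

The norm itself is usually a poor guide for online decisions, because a small change in the load can wipe out a coordinate of its gradient. Kesselheim, Molinaro, and Singla~\cite{KMS23} proposed to replace it by a function of the following kind.

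\begin{definition}[\cite{KMS23}]
A norm $\|\cdot\|$ admits a \emph{$\delta$-gradient-stable approximation with error $(\alpha,\gamma)$} if, for each $\e>0$, some monotone, subadditive, convex function $\Psi_\e:\R^d_+\to\R$ satisfies, for all $x,y\in\R^d_+$,
\begin{gather}
\nabla\Psi_\e(x+y)\ \ge\ e^{-\e\|y\|-\delta}\,\nabla\Psi_\e(x)\quad\text{in every coordinate},\label{eq:stable}\\
\|x\|\ \le\ \Psi_\e(x)\ \le\ \alpha\|x\|+\gamma/\e.\label{eq:approx}
\end{gather}
\end{definition}

Their main theorem provides such an approximation for every monotone symmetric norm. We know of two proofs: the original one, and a later one through supermodular and Orlicz norms~\cite{KMS24}. Both pass through several layers of intermediate approximations. This note answers the following question:
\begin{center}
\emph{Can the approximation be written in one formula and checked directly?}
\end{center}

\subsection{Summary of Results}

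Throughout, $d\ge2$ and $\log$ has base $2$. A \textsf{Ball-Optimization} oracle~\cite{CS19} takes $c\in\R^d_+$ and returns $\max\{\langle c,v\rangle: v\ge0,\ \|v\|\le1\}$.\footnote{The constraint $v\ge0$ is not written in~\cite{KMS23}. It is redundant under the usual convention that the norm depends only on the absolute values of the coordinates.} Running times count arithmetic operations, comparisons, and evaluations of $\exp$.

\begin{theorem}\label{thm:main}
Every monotone symmetric norm on $\R^d$ admits a $0$-gradient-stable approximation with error $(4\log d,\ 8\log^2 d)$. After $\lfloor\log d\rfloor+1$ calls to a \textsf{Ball-Optimization} oracle, or to a value oracle for the norm, $\Psi_\e$ and $\nabla\Psi_\e$ can be evaluated exactly in deterministic polynomial time.
\end{theorem}

This contains both the existential and the computational part of~\cite[Theorem~2.1]{KMS23}, for every $\delta\in(0,1)$. Indeed, $0$-stability implies $\delta$-stability, and the errors stated there are at least $(8\log d,\ 20\log^2 d)$ because $e^\delta(1+1/\delta)\ge4$.

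The reductions in~\cite{KMS23} for load balancing, vector scheduling, generalized assignment, and bandits use the approximation as a black box. We include only the first of them, which gives a complete proof of the headline application~\cite[Theorem~1.2]{KMS23}.

\begin{corollary}\label{cor:lb}
Online Generalized Load Balancing on $d$ machines has a deterministic $O(\log^2 d)$-competitive algorithm for every monotone symmetric norm. The algorithm is efficient given either oracle.
\end{corollary}

For this particular problem, Chen, Im, and Sirri~\cite{CIS26} recently obtained the optimal ratio $O(\log d)$ by a different method; see Appendix~\ref{sec:related}.

\subsection{Constructing the Approximation}\label{sec:idea}

Start with $\ell_\infty$. As in Follow the Perturbed Leader~\cite{KV05}, add exponential noise to the coordinates and take the expected maximum. A shift by $y$ then multiplies each partial derivative by at least $\exp(-\max_j y_j)$. Now take the maximum over a random subset $S$ only. For each outcome the factor becomes $\exp(-\max_{j\in S}y_j)$. The main observation is that \textbf{this factor is positively correlated with the derivative it multiplies}: both decrease when a coordinate gets more competitors. So we may replace $\max_{j\in S}y_j$ by its expectation, which the norm controls. Summing over the sampling rates $1,\frac12,\frac14,\ldots$ finishes the proof.

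\paragraph{Comparison with the original proof.}
The summands themselves are not new. If $S$ has sampling rate $1/k$ and $z\ge0$, then $k\,\E\max_{i\in S}z_i=\E\|z\|_{\text{Top-}K}$ for a geometric $K$ with mean $k$. So, up to parameters, they are the smoothed Top-$k$ norms of~\cite{KMS23}. Our contribution is to read them as maxima over random subsets and to analyze them in that form. The proof then changes in three places.
\begin{itemize}
\item The correlation argument replaces the comparison of shifted order statistics, and it removes the loss $e^{-\delta}$.
\item A plain sum replaces the Ky Fan representation, its sparsification, and the composition theorem. A remark in~\cite[Section~2.3]{KMS23} sets sums aside as costing a third logarithm. This loss does not occur here, because each summand is stable with respect to the given norm itself.
\item Independence turns each summand into an elementary one-dimensional integral. This replaces the sampled approximation and its concentration analysis. The enumeration of weight vectors also disappears, since we need only $O(\log d)$ values of the norm.
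\end{itemize}

\section{Gradient-Stability for Symmetric Norms}

This section proves Theorem~\ref{thm:main}. After defining $\Psi_\e$, we (a) compare the norm with maxima over random subsets, (b) show that noise makes these maxima gradient-stable, and (c) add them up.

\paragraph{Construction.}
Let $D=\{1,2,4,\ldots\}\cap[d]$, so $|D|=\lfloor\log d\rfloor+1$. For $k\in D$, let $\one_k$ be the indicator vector of $[k]$ and put $\phi_k:=\|\one_k\|$. Let $S_k\subseteq[d]$ contain each index independently with probability $1/k$. Let $\nu_1,\ldots,\nu_d$ be exponential random variables with mean $1$, independent of each other and of $S_k$. With the convention that an empty maximum is $0$, define
\[
\mu_k(x):=\E\max_{i\in S_k}x_i,\qquad
f_k(x):=\E\max_{i\in S_k}(x_i+\nu_i),\qquad
\boxed{\ \Psi_\e(x):=\frac2\e\sum_{k\in D}f_k(\e\phi_k x).\ }
\]

\subsection{Maxima over Random Subsets}

\begin{lemma}\label{lem:norm}
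For all $x\in\R^d_+$,
\[
\max_{k\in D}\ \phi_k\,\mu_k(x)\ \le\ \|x\|\ \le\ 2\sum_{k\in D}\phi_k\,\mu_k(x).
\]
\end{lemma}

\begin{proof}
By symmetry, assume $x_1\ge\dots\ge x_d$. Fix $k$ and let $a=(x_1+\dots+x_k)/k$. Taking expectations in
\[
\max_{i\in S_k}x_i\ \le\ x_k+\sum_{i\in S_k\cap[k]}(x_i-x_k)
\]
gives $\mu_k(x)\le a$. Averaging $(x_1,\ldots,x_k,0,\ldots,0)$ over the cyclic shifts of its first $k$ coordinates gives $a\one_k$, and each shift has norm at most $\|x\|$. Hence
\begin{equation}\label{eq:flat}
\phi_k\cdot\frac{x_1+\dots+x_k}{k}\ \le\ \|x\|,
\end{equation}
which proves the first inequality.

For the second, partition $[d]$ into the blocks $[k,2k)\cap[d]$ with $k\in D$. On block $k$, the vector $x$ has at most $k$ entries, each at most $x_k$. So $\|x\|\le\sum_{k\in D}\phi_kx_k$ by the triangle inequality. Finally, $x_k\le2\mu_k(x)$, because $S_k$ meets $[k]$ with probability $1-(1-1/k)^k\ge\frac12$.
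\end{proof}

\subsection{Stability from Positive Correlation}

We use the following classical inequality. Its short proof is recalled in Appendix~\ref{sec:harris}.

\begin{fact}[Harris~\cite{Har60}]\label{fact:harris}
Let $R$ contain each element of a finite set independently with probability $p$. If $F$ and $G$ are non-increasing set functions, then $\E[F(R)G(R)]\ge\E F(R)\cdot\E G(R)$.
\end{fact}

\begin{lemma}\label{lem:stable}
The function $f_k$ is differentiable, and $\nabla f_k(x+y)\ge e^{-\mu_k(y)}\,\nabla f_k(x)\ge0$ for all $x,y\in\R^d_+$.
\end{lemma}

\begin{proof}
Fix a coordinate $i$. For a set $A\subseteq[d]\setminus\{i\}$ of competitors, put
\[
W_x(A):=\Pr\big(x_i+\nu_i>x_j+\nu_j\ \text{ for all }j\in A\big),\qquad Y(A):=\max_{j\in A}y_j.
\]
The maximum defining $f_k$ is $1$-Lipschitz in $x$, and at any given $x$ ties have probability zero. By dominated convergence, $f_k$ is differentiable, and $\nabla_if_k(x)$ is the probability that $i$ is sampled and attains the maximum. Writing $R=S_k\setminus\{i\}$, this says
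\[
\nabla_if_k(x)=\tfrac1k\,\E\,W_x(R).
\]

For all $t\in\R$ and $b\ge0$ we have $\Pr(\nu_i>t+b)\ge e^{-b}\Pr(\nu_i>t)$. Adding $y$ does not lower coordinate $i$, and it raises each competitor in $A$ by at most $Y(A)$. Conditioning on $(\nu_j)_{j\ne i}$ therefore gives
\[
W_{x+y}(A)\ \ge\ e^{-Y(A)}\,W_x(A).
\]
Both factors on the right are non-increasing in $A$. By Harris's inequality and then Jensen's,
\[
\E\,W_{x+y}(R)\ \ge\ \E\,e^{-Y(R)}\cdot\E\,W_x(R)\ \ge\ e^{-\E Y(R)}\cdot\E\,W_x(R).
\]
Since $R\subseteq S_k$, we have $\E Y(R)\le\mu_k(y)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Guarantees of $\Psi_\e$.}
For fixed $S$ and $\nu\ge0$, the map $x\mapsto\max_{i\in S}(x_i+\nu_i)$ is monotone, subadditive, and convex. Hence so is $\Psi_\e$.

Its gradient is $\nabla\Psi_\e(x)=2\sum_{k\in D}\phi_k\,(\nabla f_k)(\e\phi_kx)$. By Lemmas~\ref{lem:stable} and~\ref{lem:norm}, replacing $x$ by $x+y$ multiplies every coordinate of the $k$-th term by at least $e^{-\e\phi_k\mu_k(y)}\ge e^{-\e\|y\|}$. This is~\eqref{eq:stable} with $\delta=0$.

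A union bound gives $\E\max_{i\in[d]}\nu_i\le\int_0^\infty\min\{1,de^{-t}\}\,dt=1+\ln d$. Thus $\mu_k\le f_k\le\mu_k+1+\ln d$, and Lemma~\ref{lem:norm} yields
\[
\|x\|\ \le\ \Psi_\e(x)\ \le\ 2|D|\cdot\|x\|+\frac{2|D|(1+\ln d)}{\e}.
\]
Both $|D|$ and $1+\ln d$ are at most $2\log d$, so~\eqref{eq:approx} holds with the claimed error.

\paragraph{Computation.}
The norm enters $\Psi_\e$ only through the $|D|$ numbers $\phi_k$. A value oracle returns them directly. A \textsf{Ball-Optimization} oracle returns $k/\phi_k$ on input $\one_k$: this value is attained at $v=\one_k/\phi_k$, and it is an upper bound by~\eqref{eq:flat}.

It remains to evaluate $f_k$ and $\nabla f_k$ at a point $x\ge0$. The events ``$j\notin S_k$ or $x_j+\nu_j\le t$'' are independent over $j$ and have probabilities $q_j(t)=1-\frac1k\min\{1,e^{x_j-t}\}$. Therefore
\[
f_k(x)=\int_0^\infty\Big(1-\prod_jq_j(t)\Big)\,dt,\qquad
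\nabla_if_k(x)=\frac1k\int_{x_i}^\infty e^{x_i-t}\prod_{j\ne i}q_j(t)\,dt.
\]
The points $x_1,\ldots,x_d$ cut $[0,\infty)$ into at most $d+1$ intervals. On each interval, each integrand is a polynomial in $e^{-t}$ of degree at most $d$, with no constant term on the unbounded interval. We expand it in $O(d^2)$ operations and integrate term by term. \qed

\section{Application to Online Load Balancing}

In Online Generalized Load Balancing, each arriving job presents a finite list of load vectors in $\R^d_+$, and the algorithm must pick one immediately. Its cost is the norm of the sum of its picks, and $\OPT$ is the least cost achievable offline. The proof below is the smooth-game argument of~\cite[Sections~3 and~4.1]{KMS23} in condensed form, followed by standard doubling.

\begin{proof}[Proof of Corollary~\ref{cor:lb}]
Let $(\alpha,\gamma)$ be the error in Theorem~\ref{thm:main}, and put $\beta=3\alpha+12\gamma=O(\log^2d)$.

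Suppose first that we know a positive bound $B\ge\OPT$. Take $\Psi=\Psi_\e$ with $\e=1/(3B)$, and always pick an option that increases $\Psi$ the least. Let $\Lambda_t$ and $O_t$ be the loads of the algorithm and of the optimum after $t$ of the $T$ jobs. Integrating~\eqref{eq:stable} along a segment and using $e^{1/3}\le\frac32$, we get
\[
\Psi(u+v)-\Psi(u)\le\tfrac32\big[\Psi(u+z+v)-\Psi(u+z)\big]\qquad\text{for }u,v,z\ge0\text{ with }\|z\|\le B.
\]
Apply this with $u=\Lambda_{t-1}$ in two ways. First let $z=O_{t-1}$ and let $v$ be the optimum's pick, which increases $\Psi$ at least as much as the algorithm's. Then let $z=O_t$ and let $v$ be the algorithm's pick. This gives
\begin{align*}
\Psi(\Lambda_t)-\Psi(\Lambda_{t-1})&\le\tfrac32\big[\Psi(\Lambda_{t-1}+O_t)-\Psi(\Lambda_{t-1}+O_{t-1})\big],\\
\Psi(\Lambda_t)-\Psi(\Lambda_{t-1})&\le\tfrac32\big[\Psi(\Lambda_t+O_t)-\Psi(\Lambda_{t-1}+O_t)\big].
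\end{align*}
Add the two lines and sum over $t$. Both sides telescope, and subadditivity gives
\[
2\big[\Psi(\Lambda_T)-\Psi(0)\big]\le\tfrac32\big[\Psi(\Lambda_T)+\Psi(O_T)-\Psi(0)\big].
\]
By~\eqref{eq:approx}, it follows that $\|\Lambda_T\|\le\Psi(\Lambda_T)\le\Psi(0)+3\Psi(O_T)\le\beta B$.

If no bound is known, pick the zero vector for as long as it is offered. At the first job that does not offer it, set $B=\phi_1\min_v\|v\|_\infty$, where $v$ ranges over that job's options. Then $0<B\le\OPT$. Run the algorithm above in phases, each counting only its own load. Whenever a pick would raise $\Psi$ above $\beta B$, withhold it, double $B$, and start a new phase with the current job. By the analysis above, a phase with $B\ge\OPT$ never ends in this way. So the last guess is at most $2\,\OPT$, and the total cost is at most $\beta\cdot2\,\OPT\cdot(1+\frac12+\cdots)=4\beta\,\OPT$. The number of phases is polynomial in the input size, and each decision needs one value of $\Psi$ per option.
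\end{proof}

\section{Conclusions and Further Directions}

The proof separates the two tasks in the theorem. Lemma~\ref{lem:norm} concerns the norm and involves no gradients, while Lemma~\ref{lem:stable} concerns gradients and involves no norm. The latter uses only that the coordinates are sampled independently. It is natural to ask which non-symmetric norms can be handled by giving the coordinates different sampling rates and weights.

\appendix
\section{Further Related Work and Missing Proofs}

\subsection{Further Related Work}\label{sec:related}

\paragraph{The proof through supermodular norms.}
In~\cite{KMS24}, Kesselheim, Molinaro, and Singla approximate every monotone symmetric norm, within a factor $O(\log d)$, by a norm whose $p$-th power is supermodular for some $p=O(\log d)$. With their Lemma~6.2, this already gives $\delta=0$ and error $(O(\log d),O(\log^2d))$. Their route reduces to a maximum of Top-$k$ norms, replaces these by Orlicz norms, proves a growth criterion for supermodularity, smooths the Orlicz functions to meet it, and recombines the results. We need none of these steps. On the other hand, $p$-supermodularity is a stronger property with further applications, and we do not obtain it.

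\paragraph{Optimal load balancing.}
Chen, Im, and Sirri~\cite{CIS26} run the greedy algorithm on a separable potential, which they define by a differential equation built from the values $\|\one_k\|$. Their $O(\log d)$ ratio is better than that of Corollary~\ref{cor:lb}, and they report that Kesselheim, Molinaro, Patton, and Singla obtained it independently. Their analysis treats load balancing directly and does not pass through a gradient-stable approximation.

\paragraph{Sources of the ingredients.}
Lemma~\ref{lem:norm} combines two known ideas. The first is to approximate a symmetric norm by a sum of logarithmically many Top-$k$ norms; see~\cite{CS19}, and Patton, Russo, and Singla~\cite[Section~2.2]{PRS23} for a version weighted by the values $\|\one_k\|$. The second is to compare sums of largest entries with averages of maxima, which goes back to Kwapie\'n and Sch\"utt~\cite{KS85}. Related random embeddings of Top-$k$ norms into $\ell_\infty$ appear in~\cite{ANN17}.

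\subsection{Proof of Harris's Inequality}\label{sec:harris}

This is the standard induction on the size of the ground set, the empty case being trivial. Fix an element. Let $F_1,G_1$ be the conditional expectations of $F(R),G(R)$ given that it lies in $R$, and let $F_0,G_0$ be those given that it does not. Then $F_0\ge F_1$ and $G_0\ge G_1$. The induction hypothesis, applied in both cases, gives
\begin{align*}
\E[F(R)G(R)]&\ \ge\ (1-p)F_0G_0+pF_1G_1\\
&\ =\ \E F(R)\cdot\E G(R)+p(1-p)(F_0-F_1)(G_0-G_1).
\end{align*}
The last term is non-negative, which proves Fact~\ref{fact:harris}. \qed

\end{document}
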